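\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\incr}{\mathsf{inc}}
\newcommand{\decr}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\halt}{\mathrm{halt}}

\title{Moment invariants of probabilistic polynomial loops\\
are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A probabilistic polynomial loop has no tests; in each iteration it tosses a
coin and updates its variables by polynomials. M\"ullner, Moosbrugger, and
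Kov\'acs (2024) proved that computing the strongest polynomial invariant among
the moments of such a loop is at least as hard as the Skolem problem, and they
left its computability open. We show that it is not computable, and that even
checking one given linear equation between expected values is undecidable.
The same reduction applies to linear loops, although each of their moments is
computable: it is undecidable whether two variables of a linear loop have the
same distribution after every iteration.
We start from Jan\v{c}ar's (2013) simulation of reset counter machines by
counters that are never decremented. A signed random choice at each increment
makes the runs that reset a nonzero counter cancel out, and resets thus become
zero-tests.
\end{abstract}

\noindent
\textbf{Keywords:}
\\
probabilistic loop, moment invariant, equality in distribution,
counter machine, undecidability

\subsection*{Introduction}

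Polynomial equations are among the best understood program invariants. To
avoid immediate undecidability, they are usually studied for programs whose
tests have been replaced with nondeterministic or random choices.

The nondeterministic case is settled. Whether a given equation is invariant in
a program with polynomial assignments is decidable, as shown by M\"uller-Olm
and Seidl~\cite{MS04}; the problem is Ackermann-complete, by the result on
polynomial automata of Benedikt, Duff, Sharad, and Worrell~\cite{BDSW17}.
Hrushovski, Ouaknine, Pouly, and Worrell~\cite{HOPW23} proved that the ideal of
all invariants is computable for affine programs but not for polynomial ones.

For probabilistic loops, the corresponding invariants are equations between
moments of the variables. They can be found by solving linear recurrences when
there are no cyclic nonlinear dependencies among the
variables~\cite{BKS19,MSBK22}. M\"ullner, Moosbrugger, and
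Kov\'acs~\cite{MMK24} introduced the \emph{moment invariant ideal}, and showed
that it is computable for these loops and uncomputable for loops with
unrestricted tests. For polynomial loops without tests they proved
Skolem-hardness and left computability open. To our knowledge, no stronger
lower bound has been shown since.

We answer this question negatively. In contrast to the nondeterministic case,
already the validity of a given equation $\E[X]=\E[Y]$ is undecidable, so even
the affine moment invariants cannot be computed. One fair coin toss per
iteration suffices. We derive this from a result on \emph{linear} loops, for
which we show that equality of two variables in distribution is undecidable.

Our starting point is Jan\v{c}ar's proof that bisimilarity of first-order
grammars is Ackermann-hard~\cite{Jancar13}. There a counter is represented by
the numbers of its increments and of its decrements since the last reset.
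Neither number is ever decremented, and at each decrement an opponent may
object that the two are equal. We replace the objection with a factor of a
signed weight that vanishes in the case of equality; such factors are also used
in~\cite{BDSW17,HOPW23}. This only simulates reset machines, whose
control-state reachability is decidable. The new step is to let each
\emph{increment} contribute a factor as well, which compares its serial number
with the number of decrements that will have been made by the \emph{next}
reset. A product vanishing on an initial segment of the integers served as a
zero-test for Boiret, Pi\'orkowski, and Schmude~\cite{BPS18}, whose registers
hold polynomials and allow substitution; signed weights also appear in the
recent undecidability proof for recursion schemes by Xiao and Sun~\cite{XS26}.
A linear loop cannot store such a product, and we obtain it by averaging over
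the coin tosses.

\subsection*{Definitions, and the result}

We use a restricted form of the loops of~\cite{MMK24}, with a fair coin as the
only source of randomness. Our negative results thus hold for the general form
too.

\textbf{Loops.}
A (probabilistic polynomial) \emph{loop} is a tuple $\calL=(d,v_0,F_0,F_1)$
where $d$ is the number of \emph{variables}, $v_0\in\Rat^d$ is the
\emph{initial vector}, and $F_0,F_1:\Rat^d\rightarrow\Rat^d$ are polynomial
maps with rational coefficients. It defines the random vectors
\[
v_n=F_{\beta_n}(v_{n-1})\qquad(n=1,2,\dots)
\]
where the \emph{tosses} $\beta_1,\beta_2,\dots$ are independent and uniform in
$\{0,1\}$. (No branching statement is needed, since the body can be written as
$\beta:=\mathrm{Bernoulli}(1/2)$; $v:=(1{-}\beta)F_0(v)+\beta F_1(v)$.)
For a variable $X$, we denote its value in $v_n$ by $X_n$.
The loop is \emph{linear} if $F_0,F_1$ are given by matrices $A_0,A_1$. It is
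\emph{monomial} if each component of $F_0$ and $F_1$ is a (possibly empty)
product of variables.

\textbf{Moment invariants.}
Let $\ell\geq 1$, and let $m_1,\dots,m_r$ be the nonconstant monomials of
degree at most $\ell$ in the variables of $\calL$. A \emph{moment invariant of
order} $\ell$ is a polynomial $P\in\Rat[y_1,\dots,y_r]$ such that
\[
P\bigl(\E[m_1(v_n)],\dots,\E[m_r(v_n)]\bigr)=0\quad\text{for all }n\geq 0.
\]
These polynomials form the \emph{moment invariant ideal} $I_\ell(\calL)$.
Those of degree at most $1$ form the vector space of \emph{affine} moment
invariants of order $\ell$. (Allowing algebraic coefficients changes nothing
below.)

\textbf{Decision problems.}
The \emph{mean problem} asks, given a loop and a linear form $\lambda$ with
rational coefficients, whether $\E[\lambda(v_n)]=0$ for all $n\geq 0$.
\\
The \emph{distribution problem} asks, given a loop and two of its variables
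$X,Y$, whether $X_n$ and $Y_n$ have the same distribution for all $n\geq 0$.

\begin{theorem}\label{th:main}
\leavevmode
\begin{enumerate}
\item
The distribution problem is $\Pi^0_1$-complete, even for linear loops in which
all entries of $v_0,A_0,A_1$ are $0$ or $1$.
\item
The mean problem is $\Pi^0_1$-complete. This holds even for monomial loops
whose variables stay in $(0,1]$, and also for loops with nine variables.
\item
For no $\ell\geq 1$ is there an algorithm that, given a loop $\calL$, computes
a finite basis of $I_\ell(\calL)$, or a basis of the space of affine moment
invariants of order $\ell$.
\end{enumerate}
\end{theorem}

\subsection*{Proof of the theorem}

Each $v_n$ has a finitely supported distribution that can be computed exactly,
so both problems are in $\Pi^0_1$. For hardness we use counter machines with
true zero-tests, where~\cite{Jancar13} uses machines with resets.

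\textbf{Counter machines.}
A \emph{counter machine} is a tuple $\calM=(Q,\delta,p_\init,p_\halt)$ where
$Q$ is a finite set of \emph{states}, $p_\init,p_\halt\in Q$, and $\delta$ is a
set of \emph{instructions} $(p,op,q)$ with $p,q\in Q$ and
$op\in\{\incr(c_i),\decr(c_i),\zero(c_i)\mid i=1,2\}$. The operation
$\incr(c_i)$ adds $1$ to the \emph{counter} $c_i$. The operation $\decr(c_i)$
is enabled when $c_i>0$, and subtracts $1$. The operation $\zero(c_i)$ is
enabled when $c_i=0$, and has no effect. No instruction starts in $p_\halt$.
Every other state has either one instruction, an increment, or two
instructions, with the operations $\decr(c_i)$ and $\zero(c_i)$ for the same
$i$. Hence $\calM$ has a unique maximal run from $p_\init$ with $c_1=c_2=0$,
and it \emph{halts} if this run reaches $p_\halt$.

\begin{theorem}[Minsky~\cite{Minsky67}]\label{th:minsky}
The halting problem for counter machines is $\Sigma^0_1$-complete.
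\end{theorem}

We assume that the instruction of $p_\init$ is an increment, and that $\calM$
can halt only with $c_1=c_2=0$. This is achieved by starting with an extra
increment and decrement, and by emptying both counters at the end.

\textbf{Halting reduces to a difference of generating functions.}
When the values of $X_n$ are natural numbers, $\E[z^{X_n}]$ is a polynomial in
$z$ whose coefficients give the distribution of $X_n$. All parts of
Theorem~\ref{th:main} will follow from the construction in the next lemma.

\begin{lemma}\label{lem:main}
Given a counter machine $\calM$, we can construct a linear loop with entries
$0$ and $1$, and two of its variables $X,Y$, such that the polynomials
$\Delta_n(z)=\E[z^{X_n}]-\E[z^{Y_n}]$ satisfy the following.
If $n=2t$ and $\calM$ halts after exactly $t$ steps, then
$\Delta_n(1/2)\neq 0$. In all other cases $\Delta_n$ is the zero polynomial.
\end{lemma}

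\begin{proof}
We first describe a random experiment with a finite control; it will be turned
into a linear loop afterwards. The experiment moves through the states of
$\calM$ at random, ignoring whether the instructions are enabled.

As in~\cite{Jancar13}, each counter $c_i$ is represented by two
\emph{registers} $a_i$ and $b_i$. They count the increments and the decrements
of $c_i$, respectively, and they are reset by $\zero(c_i)$. We add a third
register $h_i$ for each counter, a common register $x$, and a \emph{sign}
$\sigma\in\{+1,-1\}$. The experiment starts in $p_\init$, with all seven
registers equal to $0$ and with $\sigma=+1$. It stops on reaching $p_\halt$.

A \emph{round} from a state $p\neq p_\halt$ consists of two tosses. The first
toss selects an instruction $(p,op,q)$; if $p$ has only one instruction, then
both outcomes select it. After the second toss $\beta$ the state becomes $q$,
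and the registers and the sign are updated as follows.
\begin{enumerate}
\item
If $op=\incr(c_i)$, then we perform
\begin{enumerate}
\item
$x:=x+a_i$, in the case $\beta=0$;
\item
$x:=x+b_i$, \ $\sigma:=-\sigma$, and $h_i:=h_i+1$, in the case $\beta=1$.
\end{enumerate}
In both cases we then perform $a_i:=a_i+1$.
\item
If $op=\decr(c_i)$, then we perform
\begin{enumerate}
\item
$x:=x+h_i+a_i$, in the case $\beta=0$;
\item
$x:=x+h_i+b_i$ and $\sigma:=-\sigma$, in the case $\beta=1$.
\end{enumerate}
In both cases we then perform $b_i:=b_i+1$.
\item
If $op=\zero(c_i)$, then $a_i$, $b_i$, and $h_i$ are set to $0$, whatever
$\beta$ is.
\end{enumerate}
Let $\Phi_n(z)$ be the expectation of the quantity that equals $\sigma z^x$
(with the final values of $\sigma$ and $x$) if the experiment stops after
exactly $n$ tosses, and equals $0$ otherwise. For odd $n$ we have $\Phi_n=0$.

By a \emph{path} we mean a sequence $\pi$ of consecutive instructions leading
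from $p_\init$ to $p_\halt$, enabled or not. A \emph{$c_i$-phase} of $\pi$ is a
maximal segment that contains no operation $\zero(c_i)$. Since $\calM$ can halt
only with empty counters, $\pi$ is the halting run of $\calM$ iff each
$c_i$-phase, for $i=1,2$, satisfies two conditions:
\begin{itemize}
\item[(A)]
each $\decr(c_i)$ in the phase is preceded, within the phase, by strictly more
operations $\incr(c_i)$ than $\decr(c_i)$;
\item[(B)]
the phase contains equally many operations $\incr(c_i)$ and $\decr(c_i)$.
\end{itemize}

We fix a path $\pi$ of length $t$, and condition on the event that the
experiment follows it. This event has a probability $\Pr(\pi)>0$ and depends
only on the first tosses of the rounds, so the second tosses remain independent
and uniform. The values of $a_i$ and $b_i$ along $\pi$ do not depend on the
second tosses.

We now charge everything that is added to $x$ to individual instructions of
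$\pi$. A summand $a_i$ or $b_i$ is charged to the instruction that adds it.
A summand $h_i$, added by a decrement, is the number of earlier increments of
$c_i$ in the same $c_i$-phase that had $\beta=1$; we charge $1$ to each of
\emph{these increments}. The total charges are then as follows.
\begin{itemize}
\item
Consider an operation $\incr(c_i)$ performed when $a_i=j$, in a $c_i$-phase
that contains $e$ operations $\decr(c_i)$ altogether. If $\beta=0$, it is
charged $j$. If $\beta=1$, it is charged $1$ for each earlier decrement in the
phase (through $b_i$) and $1$ for each later one (through $h_i$), hence
exactly $e$.
\item
An operation $\decr(c_i)$ performed when $a_i=j$ and $b_i=j'$ is charged $j$ if
$\beta=0$, and $j'$ if $\beta=1$.
\end{itemize}
The charge of an instruction thus depends only on its own second toss, and the
sign is changed precisely by the increments and decrements with $\beta=1$. By
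independence, the conditional expectation of $\sigma z^x$ is
\begin{equation}\label{eq:product}
W_\pi(z)=\prod_{\text{increments in }\pi}\frac{z^{j}-z^{e}}{2}\;\cdot
\prod_{\text{decrements in }\pi}\frac{z^{j}-z^{j'}}{2}\,,
\end{equation}
where $j,e$ and $j,j'$ are the numbers attached above to the respective
instruction. Moreover, $\Phi_{2t}=\sum_\pi\Pr(\pi)\,W_\pi$, where $\pi$ ranges
over the paths of length $t$.

Suppose that some phase violates (A). Its first offending decrement has $j=j'$,
and so $W_\pi=0$. (This is the situation in which the opponent's objection
succeeds in~\cite{Jancar13}.) Suppose next that a phase satisfies (A) but
violates (B). Then it has $e$ decrements and more than $e$ increments. The
increments have $j=0,1,2,\dots$ in turn, so one of them has $j=e$, and again
$W_\pi=0$. Finally, if all phases satisfy (A) and (B), then $j>j'$ for every
decrement and $j<e$ for every increment; in this case no factor
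in~(\ref{eq:product}) vanishes at $z=1/2$.

Hence only the halting run of $\calM$, if there is one, contributes to the
polynomials $\Phi_n$, and they have the properties claimed for $\Delta_n$. We
also note that $\Phi_n(1)=0$ for all $n$, since every path starts with an
increment, whose factor vanishes at $z=1$.

It remains to implement the experiment by a linear loop, with one toss per
iteration. The set of \emph{control values} is
$C=(Q\cup\delta)\times\{+1,-1\}$. The first component is a state at the
beginning of a round, and the selected instruction in the middle of a round;
the second component is the sign. We arrange the registers in the vector
\[
u=(1,a_1,b_1,h_1,a_2,b_2,h_2,x).
\]
For each $\kappa\in C$ other than $(p_\halt,\pm1)$, a toss $\beta$ leads to a
control value $\kappa'$ determined by $\kappa$ and $\beta$, and it replaces $u$
with $B_{\kappa,\beta}\,u$ for an $8\times 8$ matrix $B_{\kappa,\beta}$. This
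is the identity matrix for the first toss of a round. In the points 1--3 each
new component of $u$ is a sum of distinct old components, so all entries of
$B_{\kappa,\beta}$ are $0$ or $1$.

The loop has one block of eight variables for each $\kappa\in C$. The matrix
$A_\beta$ has $B_{\kappa,\beta}$ at the block position $(\kappa',\kappa)$, for
each $\kappa$ as above, and zeros elsewhere. The initial vector has
$(1,0,\dots,0)$ in the block $(p_\init,+1)$, and zeros elsewhere. By induction
on $n$, up to the toss at which the experiment stops, $v_n$ holds the current
$u$ in the block of the current control value and is zero in all other blocks.
After that toss we have $v_n=0$.

Let $X$ and $Y$ be the variables for $x$ in the blocks $(p_\halt,+1)$ and
$(p_\halt,-1)$, respectively. Then $z^{X_n}-z^{Y_n}$ equals $\sigma(z^x-1)$ if
the experiment stops after exactly $n$ tosses, and equals $0$ otherwise.
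Therefore $\Delta_n(z)=\Phi_n(z)-\Phi_n(1)=\Phi_n(z)$.
\end{proof}

\textbf{Distributions.}
The variables $X_n$ and $Y_n$ have the same distribution iff $\Delta_n$ is the
zero polynomial. By Lemma~\ref{lem:main}, this holds for all $n$ iff $\calM$
does not halt. With Theorem~\ref{th:minsky} we get Part~1 of
Theorem~\ref{th:main}.

\textbf{Means.}
In the loop from Lemma~\ref{lem:main} we replace each variable $Z$ with a
variable $\hat{Z}$ that holds $2^{-Z}$. An update $Z:=Z^{(1)}+\dots+Z^{(k)}$
becomes $\hat{Z}:=\hat{Z}^{(1)}\cdots\hat{Z}^{(k)}$. We get a monomial loop
with values in $(0,1]$, in which
\[
\E[\hat{X}_n-\hat{Y}_n]=\Delta_n(1/2).
\]
This mean is $0$ for all $n$ iff $\calM$ does not halt.

For the bound on the number of variables, we implement the experiment directly.
Seven variables hold the numbers $2^{-R}$, where $R$ ranges over the registers.
A variable $s$ holds the control value, coded by an integer; one more code is
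used for the time after the experiment has stopped, when the registers are left
unchanged. A ninth variable $w$ holds $\sigma 2^{-x}$ if the current control
value is $(p_\halt,\sigma)$, and $0$ otherwise. For a fixed toss and a fixed
value of $s$, the new values of all nine variables are polynomials in the old
ones. Since $s$ has finitely many values, Lagrange interpolation in $s$
combines these polynomials into two maps $F_0,F_1$. We have
$\E[w_n]=\Phi_n(1/2)$, which completes the proof of Part~2.

\textbf{Ideals.}
For every $\ell\geq 1$, the mean problem asks whether a given linear polynomial
in the first moments belongs to $I_\ell(\calL)$. A finite basis of this ideal
would let us decide the question by a Gr\"obner basis computation, and a basis
of the affine moment invariants would let us decide it by linear algebra. Hence
Part~3 follows from Part~2.

\subsection*{Additional remarks}

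In Lemma~\ref{lem:main} at most one $n$ distinguishes $X$ from $Y$. We can thus
stop the loop with probability $1/2$ before each iteration, and then output
$X$, or $Y$. This gives two almost surely terminating programs, with linear
assignments and no tests on data, whose output distributions coincide iff
$\calM$ does not halt. Equivalence in distribution is decidable for
probabilistic automata that accumulate constant rewards~\cite{KMOWW12}; in our
experiment the rewards are values of counters that can be incremented and
reset.

The coin cannot be removed. For $F_0=F_1$ the mean problem is the zeroness
problem for polynomial recursive sequences, which is decidable and
\textsc{PSpace}-hard~\cite{CDMP23}. The best general upper bound that we know
from the literature is the Ackermannian one of~\cite{BDSW17}; Novikov and
Yakovenko~\cite{NY99} gave a tower of exponentials for dimension-preserving
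maps. We add that a tower suffices for all maps. The proof is independent of
the above reduction. It is an effective form of a density argument by Bell,
Ghioca, and Tucker~\cite{BGT15} (see~\cite{OPS20} for related bounds).

We use two standard facts~\cite{Heintz83} on an irreducible variety
$V\subseteq\Com^d$ of degree at most $K$. First, $V$ is the common zero set of
some polynomials of degree at most $K$. Second, if a polynomial $g$ does not
vanish identically on $V$, then the irreducible components of $V\cap\{g=0\}$
have dimension $\dim V-1$, and their degrees sum to at most $K\deg g$.

\begin{proposition}
Let $F:\Rat^d\rightarrow\Rat^d$ be a polynomial map of degree at most
$D\geq 1$, let $v_n=F^n(v_0)$, and let $\lambda$ be a linear form. We put
$K_0=1$, $K_{r+1}=8K_r^4D^{2K_r}$, and $N=4K_d$. If $\lambda(v_n)=0$ for all
$n<N$, then $\lambda(v_n)=0$ for all $n$.
\end{proposition}

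\begin{proof}
We call an irreducible variety $V\subseteq\Com^d$ \emph{$r$-good} if it has
dimension $d-r$ and degree at most $K_r$, and the set
$J=\{n<N\mid v_n\in V\}$ has at least $N/K_r$ elements. The space $\Com^d$ is
$0$-good. We take an $r$-good $V$ with the largest possible $r\leq d$, and
write $K=K_r$; note that $|J|\geq 4$.

Fewer than $N/(2K)\leq|J|/2$ of the gaps between consecutive elements of $J$
exceed $2K$, so at least $|J|/2-1\geq|J|/4$ of them do not. Hence there is $m$
with $1\leq m\leq 2K$ such that the set $J'=\{n\in J\mid n+m\in J\}$ has at
least $N/(8K^2)$ elements. Consider the polynomials $\lambda\circ F^k$ for
$0\leq k<m$, and the polynomials $f\circ F^m$ where $f$ ranges over defining
polynomials of $V$ of degree at most $K$. They have degree at most $KD^{2K}$,
and they vanish at $v_n$ for all $n\in J'$.

If one of them did not vanish identically on $V$, it would cut $V$ into at most
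$K^2D^{2K}$ components, each of degree at most $K^2D^{2K}$. One component would
contain $v_n$ for at least $N/K_{r+1}$ indices $n\in J'$, and would be
$(r{+}1)$-good, contradicting the choice of $r$. Hence all of them vanish on
$V$. This means that $F^m(V)\subseteq V$, and that $\lambda$ vanishes on
$F^k(V)$ for all $k<m$. Since $V$ contains some $v_n$ with $n<N$, the form
$\lambda$ also vanishes on all later vectors of the sequence.
\end{proof}

Computing the first $N$ vectors thus decides the deterministic mean problem,
which is therefore in the class \textsc{Tower} of~\cite{Schmitz16}. Whether the
whole invariant ideal of a deterministic polynomial loop is computable remains
open; this task is Skolem-hard~\cite{MMK24}.

\end{document}
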